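\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Geometric axes and the pointed free splitting graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pointed free splitting graph of a free group of rank $n\geq 2$ fails to be hyperbolic because the base point can be pushed about the boundary curve of a surface. We show that there is no other obstruction: the graph becomes hyperbolic once the geometric axes in its fibers are coned off. We also determine the inner automorphisms which act loxodromically on the resulting graph.
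\end{abstract}

\maketitle

\section{Introduction}

A \emph{free splitting} of the free group $F$ of rank $n\geq 2$ is a minimal action of $F$ on a simplicial tree, with trivial edge stabilizers and without global fixed point, considered up to subdivision and equivariant isomorphism. Its \emph{natural vertices} are the vertices of valence at least three, and they cut the tree into \emph{natural edges}. Free splittings are the vertices of the \emph{free splitting graph} $\FS$. Two of them are adjacent if one is obtained from the other by collapsing an invariant forest.

The vertices of the \emph{pointed free splitting graph} $\PP$ are the pairs $(T,p)$ where $p$ is a natural vertex of the free splitting $T$. We join $(T,p)$ to $(T,q)$ if $p,q$ bound a natural edge, and we join $(T,p)$ to $(T',p')$ if there is a collapse $T\to T'$ which takes $p$ to $p'$. The group ${\rm Aut}(F)$ acts on $\PP$, and the fiber of the projection $\PP\to\FS$ over $T$ is the tree $T$. Up to equivariant quasi-isometry, $\FS$ is the sphere graph of $\sharp_nS^1\times S^2$, and $\PP$ is the sphere graph of this manifold with one marked point.

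The first part of the following result is due to Handel and Mosher \cite{HM13}, see also \cite{HH17}. For the second part see \cite{HM26}, and \cite{H21} for even $n$.

\begin{theo}\label{known}
\begin{enumerate}
\item The graph $\FS$ is hyperbolic.
\item The graph $\PP$ contains quasi-isometrically embedded planes.
\end{enumerate}
\end{theo}

The planes come from writing $F$ as the fundamental group of a surface with one boundary curve. A pseudo-Anosov map of the surface moves in $\FS$, and it commutes with pushing the base point about the boundary. The same construction shows that the free factor graph for ${\rm Aut}(F)$ is not hyperbolic \cite{BBW23}.

Call $\gamma\in F$ \emph{filling} if it is not elliptic in any free splitting. We say that the axis of a filling element in $T$ is \emph{geometric} if a period of the axis crosses every orbit of edges of $T$ exactly twice. In this case, an annulus glued to $T/F$ along $\gamma$ is a surface away from the vertices. The boundary curves from the previous paragraph have geometric axes in the splittings dual to arc systems. Let $\XX$ be the graph obtained from $\PP$ by joining $(T,p)$ to $(T,q)$ whenever $p$ and $q$ lie on a common geometric axis in $T$.

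In Section 6 of \cite{HM26}, Handel and Mosher trace the failure of hyperbolicity of $\PP$ to geometric axes, and they raise the question whether it can be repaired by coning. Our main result gives a positive answer.

\begin{theo}\label{main}
For every $n\geq 2$, the graph $\XX$ is hyperbolic.
\end{theo}

In \cite{HM26} it is proposed to attach the cones to certain subtrees built from geometric axes. Theorem \ref{main} shows that it suffices to cone off the axes themselves, in the sense fixed above. We make no claim about other families of subtrees.

The fibers of $\XX\to\FS$ remain unbounded, and we can say exactly which point pushing maps survive the coning.

\begin{theo}\label{inner}
The inner automorphism defined by $g\in F$ is loxodromic on $\XX$ if and only if $g$ is filling and has no geometric axis in any free splitting. Such elements exist, and their stable translation length is at least $1/8$.
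\end{theo}

Three distinct points in the boundary $\partial F$ have a center in every free splitting, and so they define a section of $\XX\to\FS$. The precise class of sections we use is described in Section \ref{folds}. For sections $s,t$ let $D_T(s,t)$ be the distance in $\XX$ between their values over $T$. The main step towards Theorem \ref{main} is the following flaring property.

\begin{theo}\label{flaring}
There is a number $C=C(n)$, and for every $R$ there is a number $N$, with the following property. Let $s,t$ be sections with $D_S(s,t)\leq R$ and $D_T(s,t)\leq R$. Then $D_U(s,t)\leq C$ for every vertex $U$ on a geodesic from $S$ to $T$ in $\FS$ whose distance from $S$ and $T$ is at least $N$.
\end{theo}

The closest earlier results are the Two Over All Theorem of Handel and Mosher \cite{HM22}, which gives exponential growth of edges along fold paths and is used below, and the flaring of conjugacy classes along quasi-geodesics in the co-surface graph due to Dowdall and Taylor \cite{DT17}. For Theorem \ref{flaring} we have to control arbitrary paths, in trees with nontrivial vertex groups, and with no thickness assumption on the geodesic.

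Greedy folding and the study of surviving illegal turns are taken from Bestvina and Feighn \cite{BF14}. That a closed Nielsen path for a train track map crosses each edge twice and gives rise to a surface goes back to \cite{BH92,BFH00}, and Section \ref{tents} contains a version of this for fold paths which are not periodic. Theorem \ref{inner} is proved by counting filling subpaths, as was done with Whitehead graphs by Sabalka and Savchuk \cite{SS14} and, for point pushing in sphere graphs, by Hamenst\"adt \cite{H23}. Sections defined by triples of boundary points go back to Mosher \cite{Mo96}. The passage from flaring to hyperbolicity follows the strategy of Mj and Sardar \cite{MS12}. Their theorem does not apply here, since the fibers of $\XX$ are not properly embedded.

Section \ref{folds} introduces sections and describes their behavior under folding. In Section \ref{legal} we show that long legal paths are long in $\XX$, and we prove Theorem \ref{inner}. Section \ref{tents} studies illegal turns which survive for a long time. Theorem \ref{flaring} is established in Section \ref{secflaring}, and Theorem \ref{main} in Section \ref{hyperbolic}.

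\section{Sections and folding sequences}\label{folds}

In this section we set up the tools used in the rest of the article. A constant is \emph{uniform} if it only depends on $n$, and $d$ is the distance in $\FS$.

A \emph{tree} is a free splitting with a chosen invariant subdivision. It has at most $3n-3$ orbits of natural edges. Collapsing all edges outside one orbit yields a \emph{one-edge splitting}. For an invariant subgraph $Y$ of a tree, $\vol(Y)$ is the number of orbits of edges of $Y$. Paths are reduced unless they are described as concatenations. A path \emph{contains $k$ periods} of an element $g$ if its overlap with the axis of $g$ is at least $k$ times the translation length. We say that $g$ \emph{crosses an edge $k$ times} if a period of its axis contains $k$ edges from the orbit of that edge.

For $\EE\subset F$, an element is \emph{$\EE$-filling} if it is not elliptic in any splitting in which all elements of $\EE$ are elliptic. If $\EE$ is elliptic in $T$, then an $\EE$-filling element $g$ crosses every edge of $T$ at least twice. Indeed, if $g$ crosses an edge once, then the corresponding one-edge splitting is an HNN extension with a vertex group $A$ such that $F=A*\langle g\rangle$.

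Every oriented edge $\epsilon$ of a tree $T$ defines a nonempty clopen proper subset $P(\epsilon)\subset\partial F$. It consists of the limits of those $g\in F$ which move a base vertex into the half-tree that $\epsilon$ points to. For $\xi\in\partial F$, the edges with $\xi\in P(\epsilon)$ point towards a vertex or an end of $T$, and distinct points of $\partial F$ do not determine the same end. The fixed points $g^\pm$ of $g\neq1$ determine the ends of the axis of $g$, or its fixed vertex.

A \emph{section} is a family $s$ of clopen subsets of $\partial F$ with the following properties. It contains exactly one of any two complementary sets, and it is closed under passing to larger sets. Moreover, in every tree $T$ the edges with $P(\epsilon)\in s$ point towards a vertex $s(T)$. This vertex is natural, and collapses preserve it. We also write $s(T)$ for the vertex $(T,s(T))$ of $\XX$, and we put $[s,t]_T=[s(T),t(T)]\subset T$. The function $T\mapsto D_T(s,t)$ is two-Lipschitz.

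Identify $\xi\in\partial F$ with the family of its clopen neighborhoods. Given three objects, each of which is a section or a point of $\partial F$, with the points distinct, the sets belonging to at least two of them form a section $\med(\cdot,\cdot,\cdot)$. Its value in any tree is the median. In particular there is a section through every vertex of $\XX$. The group $F$ acts on sections by $(gs)(T)=g\,s(T)$.

A pair of sections $(s,t)$ is \emph{simple in $T$} if $[s,t]_T$ is contained in a natural edge or in a geometric axis.

\begin{lemma}\label{retract}
\begin{enumerate}
\item For sections $s_1,s_2,s_3$, the nearest point projections onto the subtrees spanned by $s_1(T),s_2(T),s_3(T)$ define a one-Lipschitz map $\XX\to\XX$. If $[s',t']_T\subset[s,t]_T$, then $D_T(s',t')\leq D_T(s,t)$.
\item If $D_T(s,t)\leq R$ for an integer $R\geq1$, then there are sections $s=s_0,\dots,s_R=t$ such that each pair $(s_{i-1},s_i)$ is simple in a splitting at distance at most $R$ from $T$.
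\end{enumerate}
\end{lemma}
\begin{proof}
The projections commute with collapses, and they map an edge or an axis into itself or to a point. The second claim in (1) follows by projecting to the segments between $s'$ and $t'$. For (2), choose sections through the vertices of a geodesic in $\XX$ from $s(T)$ to $t(T)$.
\end{proof}

Let $f:U\to T$ be an equivariant map of trees which takes edges to edges. A \emph{gate} is a maximal set of edges at a vertex with the same image. A \emph{turn}, that is, a pair of edges at a vertex, is \emph{illegal} if it is contained in a gate. A vertex at which a path takes an illegal turn is a \emph{tip} of the path, and a path without tips is \emph{legal}. The map is \emph{foldable} if there are at least two gates at every vertex. Then every edge lies on a legal line, and tips are natural vertices. As edge stabilizers are trivial, the edges of a gate lie in distinct orbits. Hence a gate has at most $6n$ edges, there are at most $6n$ orbits of gates with more than one edge, and there are at most $c=18n^2$ orbits of illegal turns.

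We factor a foldable map as follows. Subdivide all edges of $U$ and $T$ at their midpoints, and call the old vertices of $T$ even and the new ones odd. Put $U_0=U$. A vertex of $U_j$ is \emph{active} if its image in $T$ has the parity of $j$. Every edge has one active endpoint. The tree $U_{j+1}$ is obtained from $U_j$ by identifying the edges in each gate at each active vertex. The map $U_j\to U_{j+1}$ is injective on active vertices, and there are no illegal turns at their images. Thus at every level, illegal turns occur only at active vertices. The process ends with $U_m=T$, and we call $U_0\to\dots\to U_m$ a \emph{folding sequence}. All its compositions are foldable, and legality always refers to the map to $T$. With $\vol_j=\vol(U_j)$ we have
\begin{equation}\label{volume}
1\leq \vol_j-\vol_{j+1}\leq c,\qquad m-j<\vol_j.
\end{equation}
Each step is a composition of at most $c$ Stallings folds, so $d(U_j,U_{j+1})\leq 2c$. The \emph{width} of an interval of levels $[a,b]$ is $d(U_a,U_b)$. A sufficiently wide interval can be cut into any given number of intervals of at least any given width.

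A path is \emph{full} if it contains a translate of every natural edge. It is \emph{$p$-full} if it contains $p$ full subpaths without common edges. We use the following results of Handel and Mosher. The first is contained in Section 5.4 of \cite{HM14}, and the second is the Two Over All Theorem of \cite{HM22}.

\begin{theorem}\label{hm}
\begin{enumerate}
\item Any factorization of a foldable map into Stallings folds is a uniform reparameterized quasi-geodesic in $\FS$.
\item There is a uniform $\Delta$ such that if $U\to T$ is foldable and $d(U,T)\geq\Delta$, then two natural edges of $U$ in distinct orbits have full images.
\end{enumerate}
\end{theorem}

By (2), a full legal path in $U$ has a $2$-full image if $d(U,T)\geq\Delta$. Applying this repeatedly along a folding sequence yields

\begin{corollary}\label{growth}
For every $p$ there is $\Delta_p$ such that if $U\to T$ is foldable and $d(U,T)\geq\Delta_p$, then some natural edge of $U$ has $p$-full image. In particular, $\vol(U)\geq p\vol(T)$.
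\end{corollary}

Next we describe how the segment between two sections evolves. A \emph{run} is a maximal sequence of tips of a path at consecutive distance two.

\begin{lemma}\label{evolve}
Let $u_j=[s,t]_{U_j}$. Then $u_{j+1}$ is obtained from $u_j$ by erasing the two edges at each tip, mapping to $U_{j+1}$, and adding or erasing at most one edge at each endpoint which was active. Every tip of $u_{j+1}$ comes from a run of $u_j$.
\end{lemma}
\begin{proof}
After erasing the edges at the tips, the image of $u_j$ is reduced. Indeed, at the image of an active vertex its two edges come from distinct gates, and at any other vertex they have distinct active endpoints.

Let $\epsilon'$ be the image of a gate $G$ at an active vertex $w$, with all edges oriented away from $w$. Then $P(\epsilon')=\bigcup_{\epsilon\in G}P(\epsilon)$. As $s$ is closed under passing to larger sets, the orientation of $\epsilon'$ given by $s$ points towards the image of $s(U_j)$, except perhaps if $s(U_j)=w$. So $s(U_{j+1})$ is the image of $s(U_j)$, or $s(U_j)$ is active and $s(U_{j+1})$ is adjacent to its image. An added edge only creates a turn at the image of an active vertex, and such a turn is legal.
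\end{proof}

The same description, with no correction at the ends, applies to axes and to endpoints which are moved by the maps of the sequence. We record three consequences.
\begin{itemize}
\item The number of tips does not increase.
\item An edge of $u_j$ is mapped into $u_{j+1}$ if its active endpoint is interior to $u_j$ and is not a tip. So a legal subpath loses at most one edge at each end in each step.
\item An active vertex which is mapped into $u_{j+1}$ lies in $u_j$.
\end{itemize}
A tip of $u_a$ is \emph{regular on $[a,b]$} if at each step up to level $b$ it forms a run by itself and gives rise to a tip at the next level. If the number of tips drops by $k$ between the levels $a$ and $b$, then at most $2k$ tips are not regular. The turn of a regular tip at level $j+1$ determines its turn at level $j$. Namely, the latter is the middle of the path of length four between the preimages of the two outer vertices of the former.

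Let $S$ be a one-edge splitting and let $T$ be any splitting. For a vertex $v$ of $S$ let $T_v\subset T$ be the minimal subtree, or the fixed vertex, of its stabilizer. Take an edge of $S$ with endpoints $v,w$, and choose distinct natural vertices $p\in T_v$, $q\in T_w$. This is possible since $F$ has no fixed point in $T$. Replace, equivariantly, each vertex $v$ of $S$ by $T_v$ and the edge by a copy of $[p,q]$. The result is a tree $U_0$ which collapses to $S$ and has a foldable map to $T$. We call the resulting folding sequence \emph{standard}. An element is elliptic in $U_0$ if and only if it is elliptic in $S$ and in $T$. A path in $U_0$ which crosses $k$ edges of $S$ has at most $2k$ tips.

\begin{lemma}\label{short}
For every $L$ there is $L'$ with the following property. Let $g$ be elliptic in $S$, and assume that a period of $g$ in $T$ has at most $L$ natural edges. Then there is a one-edge splitting $T'$ with $d(T,T')\leq L'$ in which $g$ is elliptic, together with all elements that are elliptic in both $S$ and $T$.
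\end{lemma}
\begin{proof}
We may assume that $S$ and $T$ are one-edge splittings, that $g$ is not elliptic in $T$, and that $d(S,T)>\Delta_{2L+1}+1$. In the standard sequence the axis of $g$ is legal, so its translation length is at most $2L$ at all levels. Choose $j$ with $\Delta_{2L+1}\leq d(U_j,T)\leq\Delta_{2L+1}+2c$. Then $\vol_j>2L$, so the axis misses an orbit of edges of $U_j$. Collapse all other edges.
\end{proof}

\section{Legal paths and filling elements}\label{legal}

We now establish two lower bounds for distances in $\XX$. The first plays the role of Whitehead's cut vertex lemma.

\begin{lemma}\label{five}
Let $U_0\to\dots\to U_m$ be a folding sequence and let $\gamma$ be filling. Let $v_j\subset U_j$ be legal paths such that every active vertex of $U_j$ which is mapped into $v_{j+1}$ lies in $v_j$. If $v_m$ contains five periods of $\gamma$, then the axis of $\gamma$ in $U_0$ is legal and $v_0$ contains three periods.
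\end{lemma}
\begin{proof}
Let $O_j$ be the overlap of $v_j$ with the axis of $\gamma$. A subpath of $O_{j+1}$ whose endpoints are images of active vertices lifts to a subpath of $O_j$, and the lift has the same length since $v_j$ is legal. Thus $|O_j|\geq|O_{j+1}|-2$.

Let $\ell$ be the translation length of $\gamma$ in $U_m$, and let $i$ be the first level at which the axis is legal. Since $\gamma$ is filling, $m-i<\vol_i\leq\ell$, and hence $|O_i|\geq3\ell$. Suppose that $i>0$. Then $O_i$ contains points $y,\gamma^2y$ where $y$ is the image of an active vertex. So $O_{i-1}$ contains two periods of $\gamma$ and therefore a tip. This is impossible as $v_{i-1}$ is legal.
\end{proof}

\begin{corollary}\label{periods}
Let $\gamma$ be filling, and assume that $[s,t]_T$ contains $k\geq5$ periods of $\gamma$. Then $[s,t]_{T'}$ contains $k-5$ periods for every $T'$. If $k\geq8$ and $(s,t)$ is simple in $T'$, then the axis of $\gamma$ in $T'$ is geometric and contains $[s,t]_{T'}$.
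\end{corollary}
\begin{proof}
We first show that $s(T')\neq t(T')$. Otherwise, collapse $T'$ to a one-edge splitting $S$ and take the standard sequence from $S$ to $T$. The paths $[s,t]_{U_j}$ are legal. By Lemma \ref{five}, the path $[s,t]_{U_0}$ contains a period of $\gamma$. It collapses to a point of $S$, so $\gamma$ is elliptic in $S$, a contradiction.

Now replace $s,t$ by their projections $\med(\gamma^+,\gamma^-,s)$, $\med(\gamma^+,\gamma^-,t)$ to the axis, and assume that $t(T)$ lies in the direction of $\gamma^+$. Put $s'=\gamma^{k-5}s$ and $z=\med(\gamma^+,s',t)$. Then $[s',z]_T$ contains five periods, so $z(T')\neq s'(T')$. This means that $t(T')$ lies beyond $s'(T')$, which is the first claim.

In the situation of the second claim, $[s,t]_{T'}$ contains three periods of $\gamma$, so it lies on a geometric axis of an element $\gamma'$. As $\gamma$ crosses every edge at least twice, its translation length is at least that of $\gamma'$. The overlap of the two axes is thus longer than the sum of the translation lengths. A commutator of $\gamma^{\pm1}$ and $\gamma'^{\pm1}$ then fixes an edge, so the two elements commute and have the same axis.
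\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
An element which is not filling fixes a vertex of $\XX$, and an element with a geometric axis has an orbit of diameter one. Let $g$ be filling, without geometric axis, and let $s(T)$ lie on its axis. If $D_T(s,g^ks)=R$, then by Lemma \ref{retract} the segment $[s,g^ks]_T$ is covered by $R$ segments $[s_{i-1},s_i]_T$, where each pair is simple in some splitting. None of these contains eight periods by Corollary \ref{periods}. Hence $R\geq k/8$.

For existence, take a filling element $\gamma$, and an element $g$ which does not commute with $\gamma$ and whose axis in a Cayley tree $T$ contains eight periods of $\gamma$. Choose $s=\med(g^+,g^-,\xi)$ such that $[s,g^ks]_T$ contains these periods for all large $k$. If $g$ is elliptic or has a geometric axis in $T'$, then $(s,g^ks)$ is simple in $T'$. By Corollary \ref{periods}, the segment $[s,g^ks]_{T'}$ is then nondegenerate and lies on the axis of $\gamma$ for all large $k$. This forces $g$ and $\gamma$ to commute.
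\end{proof}

\begin{proposition}\label{notfull}
For every $R$ there is $N$ with the following property. Let $f:U\to T$ be foldable, with $d(U,T)\geq N$, and let $D_T(s,t)\leq R$. Then a legal path $v\subset U$ with $f(v)\subset[s,t]_T$ is not full.
\end{proposition}
\begin{proof}
We claim that for every $r$ there is $N_r$ such that $d(U,T)\leq N_r$ whenever $(s,t)$ is simple in a splitting at distance at most $r$ from $T$, and there is a $3$-full legal path $v\subset U$ with $f(v)\subset[s,t]_T$.

The proposition follows from the claim. If $v$ is full and $d(U,T)$ is large, then the image of $v$ is $4R$-full in a tree $V$ of the folding sequence with $d(U,V)\leq\Delta_{4R}+2c$. By Lemma \ref{retract}, this image can be cut into at most $R$ pieces, each of which maps into a segment $[s_{i-1},s_i]_T$. One of the pieces is $3$-full, so $d(V,T)\leq N_R$.

Let $r=0$ and suppose that $d(U,T)\geq\Delta_{10}$. Then $f(v)$ is $10$-full. So it lies on a geometric axis of an element $\gamma$ and contains five periods. By Lemma \ref{five}, the axis of $\gamma$ in $U$ is legal. Then $\vol(U)\leq2\vol(T)$, contrary to Corollary \ref{growth}.

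For the induction step, let $T_1$ be a neighbor of $T$ which is closer to the splitting where $(s,t)$ is simple. We construct a foldable map $U_1\to T_1$ by the combing of \cite{HM13,HM14}.

If $T_1$ is a collapse of $T$, collapse the preimage in $U$ of the collapsed forest. At the image of a finite collapsed component, a legal line through this component provides two gates. Every other component has infinite stabilizer and gives infinitely many gates.

If $T_1$ collapses to $T$, replace each vertex of $U$ by the preimage in $T_1$ of its image, and let $U_1$ be the minimal subtree. Every turn which involves a new edge is legal, and a vertex without new edges has the same gates as before.

In both cases $v$ gives a legal path $v_1\subset U_1$ which maps into $[s,t]_{T_1}$. Since $v$ is $3$-full, $v_1$ contains a translate of every natural edge of $U_1$ which does not consist of new edges only. Unless $d(U_1,T_1)<\Delta_3$, choose $V$ in the folding sequence of $U_1\to T_1$ with $\Delta_3\leq d(U_1,V)\leq\Delta_3+2c$. Some natural edge of $U_1$ has $3$-full image in $V$. Its image in $T_1$ meets all orbits of edges, so it does not consist of new edges only. Therefore the image of $v_1$ in $V$ is $3$-full, and $d(V,T_1)\leq N_{r-1}$.
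\end{proof}

\section{Surviving illegal turns}\label{tents}

This section explains where the geometric axes come from. Let $L_0$ be the constant which Lemma \ref{short} provides for $L=15n$. Fix a folding sequence $U_0\to\dots\to U_m=T$, let $\EE$ be the set of elements which are elliptic in $U_0$, and let $J$ be an interval of levels. Throughout the section we assume that there is a number $N_1$ with the following property.
\begin{itemize}
\item[(H)] Let $E,E'$ be one-edge splittings within distance $L_0+1$ of $\{U_j\mid j\in J\}$ in which $\EE$ is elliptic. If $d(E,E')\geq N_1$, then only the elements of $\EE$ are elliptic in both $E$ and $E'$.
\end{itemize}
Levels $j<j'$ in $J$ are \emph{far apart} if $d(U_j,U_{j'})\geq N_1+2L_0+2$. The meaning of ``sufficiently wide'' may depend on $N_1$.

\begin{lemma}\label{maximal}
Let $j<j'$ be far apart.
\begin{enumerate}
\item Let $Y\subset U_j$ be an invariant subgraph whose image misses an edge of $U_{j'}$, for instance one with $\vol(Y)<\vol_{j'}$. Then each component of $Y$ has its stabilizer in $\EE$ and has diameter at most $2\vol(Y)$.
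\item If $g\notin\EE$ has translation length at most $5\vol_i$ in $U_i$ for $i=j,j'$, then $g$ is $\EE$-filling.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the stabilizer of a component is elliptic in one-edge collapses of $U_j$ and of $U_{j'}$, so it lies in $\EE$. If it is nontrivial, then it fixes a vertex of the component, and this gives the diameter bound. In (2), $g$ crosses a longest natural edge of $U_i$ at most $15n$ times. If $g$ were not $\EE$-filling, then Lemma \ref{short} would give two splittings violating (H).
\end{proof}

A \emph{tent of height $h$} in $U_a$ is a path made of two legal \emph{legs} of length $h$ which issue from a common \emph{apex} and have the same image in $T$. For $i<h$ its image in $U_{a+i}$ tightens to a tent of height $h-i$, whose illegal turn we call the \emph{turn at level $a+i$}. The endpoints of the tent have the same image in $U_{a+h}$. Shortening both legs gives the \emph{truncations} of the tent.

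Finitely many tents are \emph{independent at level $i$} if their turns at level $i$ form a forest when they are viewed as edges of a graph whose vertices are the orbits of edges of $U_i$. If $r$ tents are independent at level $i$, then
\begin{equation}\label{rate}
r\leq\vol_i-\vol_{i+1}.
\end{equation}

For $[a,b]\subset J$, a \emph{chain} is a concatenation in $U_a$ of tents of height $b-a$ and of paths of length at most $12\vol_b$. A \emph{$K$-family} consists of at most $K$ chains with at most $K$ pieces each.

\begin{lemma}\label{reduce}
For every $K$ there is $K'=K'(K,n)$ with the following property. Given $\ell$ and a $K$-family for a sufficiently wide interval $[a,b]$, there are an interval $[j,b']\subset[a,b]$ of width at least $\ell$ and tents $\tau_1,\dots,\tau_r$ of height $b'-j$ in $U_j$ such that:
\begin{enumerate}
\item The $\tau_l$ are independent at the levels $j,\dots,b'-1$.
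\item The image in $U_j$ of each chain has the same endpoints as a concatenation of translates of the $\tau_l^{\pm1}$ and of at most $K'$ paths of length at most $12\vol_{b'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that dependence propagates backwards. Suppose that $q\geq2$ tents in $U_a$ have turns $\{d_1,d_2\},\dots,\{d_q,d_1\}$ at level $i>a$, where the $d_l$ are distinct edges of a gate. Let $y_l\in U_{i-1}$ be the preimage of the outer endpoint of $d_l$. The $l$-th tent joins $y_l$ to $y_{l+1}$ by a path $y_l,x_l,w_l,x'_{l+1},y_{l+1}$. The $y_l$ are distinct, and their common image in $T$ differs from the images of the other vertices. A closed edge path in a tree backtracks at each vertex which it visits only once, so $x_l=x_l'$. The $x_l$ are distinct because they are not active and so carry no illegal turn. The same argument for the closed path $x_1,w_1,x_2,\dots$ shows that all $w_l$ coincide. Thus the turns at level $i-1$ form a cycle of the same kind.

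By induction, the tents have a common apex in $U_a$, and the two legs which lead to $d_l$ begin with the same edge. Truncate the tents to height $h=i-a+1$. These two legs then have the same image in $T$, so their endpoints are equal or are joined by a tent of height less than $h$. We call these at most $6n$ new tents the \emph{children} of the first tent. The endpoints of the truncated first tent are joined by a concatenation of its children and of the other truncated tents.

Choose $a_1$ far apart from $a$ such that $[a_1,b]$ is still wide. Start with the list of all tents in the family, and let $h$ decrease from $b-a$ to $a_1-a$. At stage $h$, as long as the listed tents of height at least $h$ are dependent at level $a+h-1$, choose a cycle of translates as above. Remove its first tent from the list and add its children.

We claim that a removed tent has at most $6n$ ancestors. Consider a line of descent. The apex of a child is reached from the apex of its parent by a nontrivial legal path. This path begins in the gate of the parent, its last edge is not in the gate of the child, and its length is at most the difference of the heights. If two tents in the line have gates in the same orbit, then the path between their apices is a period of a legal axis of an element $g$. Its length is at most $b-a_1<\vol_{a_1}$. By Lemma \ref{maximal}(1), $g\in\EE$, which is absurd. This shows the claim.

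So the number of tents ever listed is bounded in terms of $K$ and $n$. Hence there is an interval $[j,b']\subset[a_1,b]$ of width at least $\ell$ such that no $h$ with $j<a+h\leq b'$ is the height of such a tent or a stage at which a tent is removed. Take the tents of height greater than $b'-a$ which are listed at stage $b'-a$, truncate them to height $b'-a$, and tighten their images in $U_j$. The resulting tents satisfy (1). The other listed tents have height at most $j-a$, so their endpoints coincide in $U_j$. Each truncation made up to this stage removes two paths of length at most $b-b'<\vol_{b'}$. As there were boundedly many removals, (2) follows.
\end{proof}

For a $K$-family and a vertex $x\in U_a$, let $H_x$ be the group generated by all $g\in F$ such that a chain of the family joins $x$ to $gx$.

\begin{proposition}\label{cyclic}
Consider a $K$-family for a sufficiently wide interval $[a,b]$, and assume that some $H_x$ is not contained in $\EE$. Then there are an $\EE$-filling element $\beta$ and levels $j<j'$ in $[a,b]$ which are far apart such that:
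\begin{enumerate}
\item Every $H_x$ which is not contained in $\EE$ is conjugate into $\langle\beta\rangle$.
\item For $i=j,j'$, some natural edge of $U_i$ of length at least $\vol_i/6n$ is crossed exactly twice by $\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{reduce}, and choose $j'\in[j,b']$ far apart from $j$ such that $[j',b']$ is wide. By (\ref{volume}) and (\ref{rate}) we have $r\leq c$ and $r(b'-i)\leq\vol_i$ for $i=j,j'$.

Let $Y\subset U_j$ consist of all vertices and of the $12K'\vol_{b'}$-neighborhood of the orbits of the endpoints of the $\tau_l$ and of the images of the endpoints of the chains. There are boundedly many such orbits and boundedly many orbits of natural edges. So $\vol(Y)/\vol_{b'}$ is bounded in terms of $K$ and $n$. Put $\eta=2(r+1)\vol(Y)$ and $\lambda=b'-j$. By Corollary \ref{growth} and (\ref{volume}) we may assume that
\[\eta<\frac{\vol_{j'}}{100c},\qquad \lambda\geq\frac{\vol_j}{2c}.\]

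Let $\mathcal N$ be the graph whose vertices are the components of $Y$, with one edge for each pair $(g,l)$, joining the components which contain the endpoints of $g\tau_l$. The quotient $Q=\mathcal N/F$ has $r$ edges. Vertex stabilizers of $\mathcal N$ lie in $\EE$ by Lemma \ref{maximal}(1), and each $H_x$ stabilizes a component of $\mathcal N$.

Call a nontrivial edge path in $\mathcal N$ \emph{primitive} if it uses each orbit of edges at most once. A primitive path with $q$ edges lifts to a concatenation in $U_j$ of $q$ tents and of paths in $Y$ of total length at most $\eta$, with prescribed endpoints in the first and last component. For $i=j,j'$, the images of these endpoints in $U_i$ are at distance at most
\begin{equation}\label{length}
2q(b'-i)+\eta\leq2\vol_i+\eta.
\end{equation}

\smallskip\noindent\emph{Step 1. If a primitive path joins $y$ to $gy$, then $g$ is $\EE$-filling and $q=r$.}

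Suppose that $g\in\EE$. Then $U_i/\langle g\rangle$ is a tree for all $i$, and the lift gives a closed path in it. The image of a leg in $U_{b'}/\langle g\rangle$ contains at least $\lambda/2>\eta$ distinct edges. One of them, say $\epsilon$, is not in the image of the paths in $Y$. Let $i<b'$ be the last level at which the turn of one of the $q$ tents lies over $\epsilon$. Consider the closed path in $U_i/\langle g\rangle$ as a chain modulo two. Its part over $\epsilon$ is the sum of a nonempty set of turns at level $i$. This sum is nonzero by independence. But a closed path in a tree crosses each edge an even number of times.

So $g\notin\EE$, and $g$ is $\EE$-filling by (\ref{length}) and Lemma \ref{maximal}(2). Then $2\vol_j\leq2q\lambda+\eta$. Since $r\lambda\leq\vol_j$ and $\eta<2\lambda$, we get $q=r$.

\smallskip\noindent\emph{Step 2. No primitive path joins two vertices with nontrivial stabilizers.}

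Assume otherwise. The two vertices are distinct by Step 1. Their stabilizers $B_1,B_2\subset\EE$ are the stabilizers of distinct vertices $x_1,x_2$ of $U_j$. Let $\sigma=[x_1,x_2]$, and let $1\neq b_l\in B_l$. The element $b_1b_2$ is not in $\EE$, and it is $\EE$-filling by (\ref{length}) and Lemma \ref{maximal}(2). So $\sigma$ meets every orbit of edges. By Step 1, any $g$ with $gx_1=x_2$ is $\EE$-filling as well.

Suppose that $\sigma$ meets an orbit of edges exactly once. Then no such $g$ exists. Equivariantly replace this edge by an edge joining $x_1$ to $x_2$, and collapse the new edges. In the resulting $F$-tree, $\EE$ and $b_1b_2$ are elliptic. So there is a global fixed point, and $F=B_1*B_2$. But then only one splitting has $B_1$ and $B_2$ elliptic, whereas $U_j$ and $U_{j'}$ are distinct.

Thus $\sigma$ meets every orbit at least twice. By (\ref{length}), at most $\eta$ orbits are met more than twice. Collapse these. By Lemma \ref{maximal}(1), this does not identify two vertices with nontrivial stabilizers. We keep the names $\sigma,x_1,x_2$ for the images.

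Form the finite graph whose vertices are the orbits of directions at vertices of the collapsed tree, with one edge for each turn of $\sigma$. All its vertices have valence two, except that the initial and the terminal direction of $\sigma$ each lower the valence by one. These two directions are therefore the ends of a component which is an arc, possibly degenerate. Lifting the arc to $x_1$ yields a finite set $W$ of directions at $x_1$, in distinct orbits, and an element $g$ with $gx_1=x_2$. The set $W$ contains the initial direction of $\sigma$ and the terminal direction of $g^{-1}\sigma$. Every turn of a translate of $\sigma$ has both or none of its directions in $W$.

Detach each translate of $W$ from its vertex and reconnect it by a new edge. Then collapse all old edges. In the resulting $F$-tree, $\EE$ is elliptic and $B_1,B_2$ fix distinct vertices, so there is no global fixed point. Neither the turns of $\sigma$ nor the turn between $g^{-1}\sigma$ and $\sigma$ use a new edge. Hence $g$ is elliptic in this tree, although it is $\EE$-filling. This proves Step 2.

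\smallskip
If $Q$ were a forest, then by Step 2 each of its components would contain at most one vertex with nontrivial group. All stabilizers of components of $\mathcal N$ would then lie in $\EE$, contrary to the assumption. So $Q$ contains a cycle. By Step 1 this cycle contains all edges, and by Step 2 its vertex groups are trivial. Each component of $\mathcal N$ is thus a vertex or has a stabilizer conjugate to $\langle\beta\rangle$, where $\beta$ is the $\EE$-filling element defined by the cycle. This is (1).

For $i=j,j'$, the element $\beta$ crosses every edge of $U_i$ at least twice, and its translation length is at most $\frac52\vol_i$. The edges which are crossed exactly twice make up at least half of the volume, and (2) follows.
\end{proof}

\section{Flaring}\label{secflaring}

We first prove Theorem \ref{flaring} under the stronger assumption that the sections are close along the entire geodesic.

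\begin{proposition}\label{weak}
There is a uniform $C_0$, and for every $R$ there is $N$, with the following property. If $I\subset\FS$ is a geodesic of length at least $N$ and $D_T(s,t)\leq R$ for all $T\in I$, then $D_T(s,t)\leq C_0$ for some $T\in I$.
\end{proposition}

Before giving the proof, we outline the idea. We choose a splitting near $I$ in which the segment between $s$ and $t$ is as short as possible, and we fold from there. The number of tips can only decrease, so on a suitable interval of levels almost all tips are regular. Long legal subpaths are excluded by Proposition \ref{notfull}, and long sequences of regular tips follow an axis by Proposition \ref{cyclic}. This produces a splitting in which the segment is much shorter, unless it was uniformly short to begin with. An induction provides hypothesis (H) and the axis.

\begin{proof}
By Theorem \ref{hm} and hyperbolicity of $\FS$, there is a uniform $D_1$ such that a folding sequence whose ends are within distance $\rho+1$ of $I$ stays within $D_1$ of $I$, except at distance bounded in terms of $\rho$ from its ends. Put $\rho=D_1+L_0+1$.

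An \emph{elliptic set} is the set of all elements which are elliptic in some tree. Elliptic sets correspond to free factor systems, so strictly increasing chains of them have uniformly bounded length (see Section 2.6 of \cite{BFH00}). Let $h(\EE)$ be the length of a longest chain ending with $\EE$. By the construction of standard sequences, the elements which are elliptic in two one-edge splittings form an elliptic set.

For an elliptic set $\EE$ and $\gamma\in F$, let $\mathcal C(\EE,\gamma)$ be the set of one-edge splittings within distance $\rho$ of $I$ in which $\EE$ is elliptic and in which, if $\gamma\neq1$, a period of $\gamma$ has exactly two natural edges. The \emph{type} of $(\EE,\gamma)$ is $2h(\EE)$ if $\gamma=1$, and it is $2h(\EE)+1$ otherwise. We show by downward induction on the type that the conclusion holds if the diameter of $\mathcal C(\EE,\gamma)$ exceeds a constant depending only on $n,R$ and the type. The case $\EE=\{1\}$, $\gamma=1$ is the proposition. We may thus assume that $\mathcal C(\EE',\gamma')$ has diameter less than some $N_1=N_1(n,R)$ for all pairs of larger type.

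Call a path \emph{axial} if $\gamma\neq1$ and the path lies in a translate of the axis of $\gamma$. For $E\in\mathcal C(\EE,\gamma)$ let $\kappa(E)$ be the least number of natural edges and axial paths whose concatenation is $[s,t]_E$. The axis of $\gamma$ in $E$ has uniformly bounded diameter in $\XX$. Indeed, if $\gamma$ is filling, then the axis is geometric. Otherwise $\gamma$ fixes a vertex in a uniformly close splitting by Lemma \ref{short}, and all sections $\med(\gamma^+,\gamma^-,\xi)$ pass through this vertex. It therefore suffices to find a uniform bound for the minimum $\kappa$ of $\kappa(E)$, and we may assume $\kappa\geq1$.

Let $S\in\mathcal C(\EE,\gamma)$ realize the minimum, and choose $T\in\mathcal C(\EE,\gamma)$ with $d(S,T)$ large. Let $U_0\to\dots\to U_m=T$ be the standard sequence from $S$ to $T$, and write $u_j=[s,t]_{U_j}$. By the induction hypothesis, $\EE$ is the elliptic set of $U_0$. There is an interval $J$, as wide as we please, whose trees are within distance $D_1$ of $I$ and as far from $T$ as we please. Hypothesis (H) holds for $J$.

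\smallskip\noindent\emph{Step 1. Legal subpaths are short.}

Let $m_1$ be the last level in $J$, and let $m_2<m_1$ be far apart from $m_1$, with the part of $J$ before $m_2$ still wide. Let $j\leq m_2$ and let $v\subset u_j$ be legal. After removing $m-j$ edges at each end, $v$ maps into $u_m$. As $D_T(s,t)\leq R+2\rho$, Proposition \ref{notfull} shows that the image of this subpath in $U_{m_1}$ is not full. After removing at most $\vol_{m_1}$ more edges at each end, the image misses an orbit of edges of $U_{m_1}$. By Lemma \ref{maximal}(1), applied to the preimage in $U_{m_2}$ of the other edges, what remains has length at most $2\vol_{m_2}$. Hence $|v|\leq6\vol_j$. From now on we only use levels in $J$ before $m_2$.

If $\gamma\neq1$, its axis has at most four tips per period at every level. So its translation length in $U_j$ is at most $4+8(m-j)\leq12\vol_j$. Choose a wide interval $[a_0,b_0]$ on which the number of tips per period is constant. This number is positive, since otherwise the translation length is four and $\gamma\in\EE$ by Lemma \ref{maximal}(1). All tips of the axis are regular on $[a_0,b_0]$. If $\gamma=1$, let $[a_0,b_0]$ be any wide interval. In either case, for $j\in[a_0,b_0]$ all legal subpaths of $u_j$ and of the axis have length at most $12\vol_j$.

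\smallskip\noindent\emph{Step 2. The number of tips of $u_j$ drops by at most $60\kappa$ on $[a_0,b_0]$.}

The path $u_0$ is a concatenation of $\kappa$ lifts of the pieces of $[s,t]_S$ and of at most $\kappa+1$ legal paths. An axial lift consists of a path $[x,g^kx]$, for a conjugate $g$ of $\gamma^{\pm1}$, and of at most five legal paths. The tightened image of $[x,gx]$ at any level has at most four tips, and it contains the bridge from the image of $x$ to the axis. So the tightened image of the lift is made of at most $15$ legal paths and one axial path. By Lemma \ref{evolve}, the path from the image of $s(U_0)$ to $s(U_{a_0})$ is legal, and likewise for $t$. Tightening a concatenation in a tree only shortens its pieces. Thus $u_{a_0}$ is a concatenation of at most $20\kappa$ legal or axial paths.

All but at most $60\kappa$ tips of $u_{a_0}$ lie on an axial subpath which contains the two neighboring tips of the axis. By Lemma \ref{evolve}, this property persists as long as the tips of the axis are regular. Such tips of $u_{a_0}$ are therefore regular on $[a_0,b_0]$, which proves the claim.

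For a uniform number $q$ to be chosen below, cut $[a_0,b_0]$ into $q$ wide intervals. For one of them, say $[a,b]$, the number $e$ of tips of $u_a$ which are not regular on $[a,b]$ is at most $120\kappa/q$.

\smallskip\noindent\emph{Step 3. Regular tips follow the axis of $\gamma$.}

The regular tips of $u_a$ form at most $e+1$ blocks of consecutive tips. Discard the first and the last tip of each block. Every remaining tip is the apex of a tent of height $b-a$ in $u_a$. By Step 1 at level $b$, consecutive tents of a block are joined by paths of length at most $12\vol_b$.

Divide the remaining tips of a block into groups of $2c+1$ consecutive tips and a smaller remainder. In each group there are two tips whose oriented turns at level $b$ differ by an element $g\in F$. The turn of a regular tip determines its turns at earlier levels. So at each level in $[a,b]$, the subpath between these two tips is a period of the axis of $g$, and all tips of this axis are regular. In particular $g\notin\EE$, and a period of $g$ in $U_a$ is a chain with uniformly many pieces. We let this chain begin at the end of the tent in $u_a$ about the first of the two tips.

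Suppose that $\gamma=1$. If there were a group, then Proposition \ref{cyclic} would give an element $\beta$ for which $\mathcal C(\EE,\beta)$ has diameter at least $N_1$. This contradicts the induction hypothesis. So all blocks are uniformly short. Choose $j\in[a,b]$, and let $E$ be the one-edge collapse of $U_j$ onto a longest natural edge.

Suppose that $\gamma\neq1$. A period of $\gamma$ in $U_a$ is a chain as well. If Proposition \ref{cyclic} is applied to a family containing this chain, then $\beta$ is conjugate to $\gamma^{\pm1}$, because $\beta$ is $\EE$-filling and $\gamma$ crosses the edge of $S$ only twice. The proposition thus provides $j\in[a,b]$ and a one-edge collapse $E\in\mathcal C(\EE,\gamma)$ of $U_j$ onto a natural edge of length at least $\vol_j/6n$.

Now let $g,g'$ belong to consecutive groups of a block. Their chains are connected by a chain in $u_a$ with uniformly many pieces, so $g,g'\in H_x$ for a suitable family and a vertex $x$. Apply Proposition \ref{cyclic} to this family together with the chain of $\gamma$. It shows that $g$ and $g'$ are powers of the same conjugate of $\gamma$. This conclusion does not depend on the levels provided by the proposition. Hence all groups of a block give the same axis. At level $j$, the block lies on an axial subpath of $u_j$, up to uniformly many tips at its two ends.

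\smallskip
In both cases $E\in\mathcal C(\EE,\gamma)$, and $u_j$ is a concatenation of legal and axial paths whose number is at most a uniform multiple of $e+1$. Each legal path has length at most $12\vol_j$, so it crosses the edge of $E$ at most $72n+2$ times. For a uniform $C_1$ we obtain
\[\kappa\leq\kappa(E)\leq C_1(e+1)\leq C_1\Bigl(\frac{120\kappa}{q}+1\Bigr).\]
With $q\geq240C_1$ this gives $\kappa\leq2C_1$.
\end{proof}

\begin{lemma}\label{convex}
For every $R$ there is $R'$ such that if $D_S(s,t)\leq R$ and $D_T(s,t)\leq R$, then $D_U(s,t)\leq R'$ for all $U$ on a geodesic from $S$ to $T$.
\end{lemma}
\begin{proof}
Assume first that $[s,t]_S$ and $[s,t]_T$ have at most $K$ natural edges. Collapse to one-edge splittings and take the standard sequence. The paths $u_j=[s,t]_{U_j}$ have at most $2K$ tips, so
\[|u_j|\leq2K+(4K+2)(m-j)\leq(6K+2)\vol_j.\]
Thus $u_j$ crosses a longest natural edge at most $3n(6K+2)$ times, which bounds $D_{U_j}(s,t)$. By Theorem \ref{hm} we get a bound along the geodesic which only depends on $K$ and $n$.

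Assume next that $(s,t)$ is simple in $S$ and in $T$. We claim that there is a uniform bound. By the first case we may assume that one of the two segments has more than $48n$ natural edges. It then contains eight periods of a geometric axis of an element $\gamma$. By Corollary \ref{periods}, both segments lie on the axis of $\gamma$, and this axis is geometric in $S$ and in $T$. As a root of $\gamma$ is filling, $\gamma$ crosses each edge of $S$ and $T$ exactly twice.

Put $s'=\med(\gamma^+,\gamma^-,s)$ and $t'=\med(\gamma^+,\gamma^-,t)$. The first case applies to the pairs $(s,s')$, $(t,t')$ and $(s',\gamma^{8C_0}s')$, where we take $C_0$ to be an integer. By Proposition \ref{weak}, every point on the geodesic is uniformly close to an endpoint or to a splitting $U$ with $D_U(s',\gamma^{8C_0}s')\leq C_0$. By Lemma \ref{retract}(2) and Corollary \ref{periods}, the axis of $\gamma$ is geometric in a splitting uniformly close to such a $U$. There $s'$ and $t'$ are at distance at most one, and the claim follows.

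In general, Lemma \ref{retract}(2) gives sections $s=s_0,\dots,s_R=t$ whose consecutive pairs are simple near $S$, and sections $s=t_0,\dots,t_R=t$ whose consecutive pairs are simple near $T$. Put $z_0=s$ and $z_i=\med(z_{i-1},s_i,t)$. In every tree the $z_i$ move monotonically from $s$ to $t$. The segment between $z_{i-1}$ and $z_i$ is a point or lies in the segment between $s_{i-1}$ and $s_i$. For fixed $i$, the sections $\med(z_{i-1},z_i,t_l)$, $0\leq l\leq R$, lead from $z_{i-1}$ to $z_i$. Each consecutive pair is simple in a splitting within $R$ of $S$ and in a splitting within $R$ of $T$. Apply the second case to these $R^2$ pairs and use hyperbolicity of $\FS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flaring}]
By Lemma \ref{convex}, the function $D(s,t)$ is at most $R'$ along the geodesic. By Proposition \ref{weak}, if $U$ is sufficiently far from $S$ and $T$, then on each side of $U$ there is a point of the geodesic where this function is at most $C_0$. Apply Lemma \ref{convex} to these two points, with $R=C_0$.
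\end{proof}

\section{Hyperbolicity}\label{hyperbolic}

It remains to deduce Theorem \ref{main} from Theorem \ref{flaring}. We use the criterion of Masur and Schleimer in the form of Proposition 3.1 of \cite{Bo14}. Let $Y$ be a connected graph, and assume that for any vertices $x,y$ a connected subgraph $G(x,y)$ containing $x,y$ is given. Assume that $G(x,y)$ has diameter at most $h$ if $x,y$ are equal or adjacent, and that $G(x,y)$ always lies in the $h$-neighborhood of $G(x,z)\cup G(z,y)$. Then $Y$ is hyperbolic, with a constant depending only on $h$.

In this section, ``near'' and $\approx$ refer to uniformly bounded distance. For a uniformly quasi-convex set $A\subset\FS$ let $\pr_A$ be a nearest point projection. A geodesic from $T$ to a point of $A$ passes near $\pr_AT$. Unless $\pr_AT\approx\pr_AT'$, a geodesic between these two points lies near a geodesic from $T$ to $T'$.

Let $C\geq2$ be an integer as in Theorem \ref{flaring}, and put $A_R(z,z')=\{T\mid D_T(z,z')\leq R\}$. For $C\leq R\leq R'$, the theorem has the following consequences, with constants depending only on $n$ and $R'$.
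\begin{enumerate}
\item[(a)] The set $A_R(z,z')$ is quasi-convex.
\item[(b)] If it is not empty, then $A_{R'}(z,z')$ lies in a bounded neighborhood of it.
\item[(c)] If $A_C(z,z')$ is empty, then $A_R(z,z')$ has bounded diameter.
\end{enumerate}
Let $\mu$ be a uniform integer which bounds the diameter of the set of points of $A_C(z,z')$ nearest to a given point. Put $C'=C+2\mu+1$ and $A(z,z')=A_{C'}(z,z')$. Call the pair $(z,z')$ \emph{close} if $A(z,z')\neq\emptyset$, and \emph{critical} if in addition $A_C(z,z')=\emptyset$.

Fix sections $s_1,s_2,s_3$, and let $Y\subset\XX$ be the full subgraph on the union of the tripods spanned by $s_1(T),s_2(T),s_3(T)$. By Lemma \ref{retract}, it is connected and isometrically embedded.

Let $o=\med(s_1,s_2,s_3)$. For each $i$ we construct a linearly ordered set of sections from $o$ to $s_i$ which is monotone in every tree and covers all natural vertices of the segments $[o,s_i]_T$. To this end enumerate these vertices. If the next vertex lies between consecutive sections $z,z'$ already chosen, insert $\med(z,z',z'')$, where $z''$ passes through the vertex. The union $\ZZ$ of the three sets is ordered like a tripod, and we denote its intervals by $[z,z']$. The sections in $[z,z']$ cover exactly the natural vertices of the segments $[z,z']_T$. By Lemma \ref{retract}, the sets $A_R(z,z')$ shrink when the interval grows.

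\begin{lemma}\label{critical}
If $s,z\in\ZZ$ are not close, then $(y,z)$ is critical for some $y\in[s,z]$.
\end{lemma}
\begin{proof}
Let $Z_0$ be the set of all $z'\in[s,z]$ with $A_C(z',z)\neq\emptyset$. These sets are nested. Fix $T_0\in\FS$. As $D_{T_0}(z',z)\leq D_{T_0}(s,z)$, property (b) shows that their distances from $T_0$ are bounded. Choose $z_*\in Z_0$ for which the distance is maximal, and let $T_*\in A_C(z_*,z)$ be nearest to $T_0$. For $z'\in Z_0$, the set $A_C(z',z)$ either contains $T_*$, or it contains another point of $A_C(z_*,z)$ nearest to $T_0$. Hence $D_{T_*}(z',z)\leq C+2\mu$. Since $D_{T_*}(s,z)>C'$, there is $y\in[s,z]$ with $D_{T_*}(y,z)=C'$. Then $y\notin Z_0$.
\end{proof}

For each vertex $x$ of $Y$, lying over $T_x$, choose $s_x\in\ZZ$ through $x$. For $z\in\ZZ$ define $z^x\in[s_x,z]$ and $\lambda(x,z)\in A(z^x,z)$ as follows. If $(s_x,z)$ is close, put $z^x=s_x$ and $\lambda(x,z)=\pr_{A(s_x,z)}T_x$. Otherwise choose $z^x$ such that $(z^x,z)$ is critical, and let $\lambda(x,z)$ be any point of $A(z^x,z)$.

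\begin{lemma}\label{transport}
If $z'\in[s_x,z]$ and $(z',z)$ is close, then $\lambda(x,z)\approx\pr_{A(z',z)}\lambda(x,z')$.
\end{lemma}
\begin{proof}
Write $y=z^x$ and $p=\pr_{A(z',z)}\lambda(x,z')$. If $z'\notin[y,z]$, then $(y,z)$ is critical, and both points lie in the bounded set $A(y,z)$. So let $z'\in[y,z]$. Then $\lambda(x,z)\in A(y,z')\cap A(z',z)$.

The point $\lambda(x,z')$ is near $A(y,z')$. Indeed, either $y\in[(z')^x,z']$ and the point lies in this set, or $((z')^x,z')$ is critical and the bounded set $A((z')^x,z')$ contains $A(y,z')$. A geodesic from $\lambda(x,z')$ to $\lambda(x,z)$ passes near $p$, so $p$ is near $A(y,z')$ by (a). Thus $D_p(y,z)$ is uniformly bounded, and $p$ is near $A(y,z)$ by (b).

If $(y,z)$ is critical, we are done by (c). Otherwise $y=s_x$, and $\lambda(x,z')$ is a nearest point to $T_x$ in a quasi-convex set containing $\lambda(x,z)$. A geodesic from $T_x$ to $\lambda(x,z)$ then passes near $\lambda(x,z')$ and near $p$. Since $p$ is near $A(y,z)$, and $\lambda(x,z)$ is nearest to $T_x$ in this set, we get $p\approx\lambda(x,z)$.
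\end{proof}

\begin{proposition}\label{tripod}
The graph $Y$ is uniformly hyperbolic.
\end{proposition}
\begin{proof}
For vertices $x,y$ and $z\in[s_x,s_y]$, let $G_z(x,y)$ be the image under the section $z$ of the union of the geodesics from $\lambda(x,z)$ to $\lambda(y,z)$. Let $G(x,y)$ be the union of these connected sets. It contains $x$ and $y$.

Let $z',z\in[s_x,s_y]$ be close, with $z'\in[s_x,z]$, and put $A=A(z',z)$. By Lemma \ref{transport}, $\lambda(y,z')$ is near $A$, and $\lambda(x,z)\approx\pr_A\lambda(x,z')$. A geodesic from $\lambda(x,z')$ to $\lambda(y,z')$ therefore passes near $\lambda(x,z)$, where $z$ and $z'$ are near each other. So $G_z(x,y)$ comes near $G_{z'}(x,y)$. Any two sections in $[s_x,s_y]$ are connected within this interval by finitely many close pairs, obtained from consecutive vertices in one tree. Hence a uniform neighborhood of $G(x,y)$ in $Y$ is connected.

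If $x,y$ are equal or adjacent, then $D(s_x,s_y)\leq2$ over $T_x$ and over $T_y$. Then $\lambda(x,z)=T_x$ and $\lambda(y,z)=T_y$ for all $z\in[s_x,s_y]$, and $G(x,y)$ is uniformly bounded.

Finally, consider vertices $x_1,x_2,x_3$, and let $w\in\ZZ$ be the median of the sections $s_{x_i}$. Take a point $z(T)\in G_z(x_1,x_2)$. By symmetry we may assume that $z\in[s_{x_1},w]$. If $T$ is near a geodesic from $\lambda(x_1,z)$ to $\lambda(x_3,z)$, then $z(T)$ is near $G(x_1,x_3)$. Otherwise $T$ is near a geodesic from $\lambda(x_2,z)$ to $\lambda(x_3,z)$, and these two points are not near each other.

In this case $(w,z)$ is close. For if it were not, then $z^{x_2}$ and $z^{x_3}$ would both lie in $[w,z]$ and form critical pairs with $z$, and $\lambda(x_2,z)\approx\lambda(x_3,z)$ by (c). By Lemma \ref{transport}, the points $\lambda(x_i,z)$, $i=2,3$, are near the projections of $\lambda(x_i,w)$ to $A(w,z)$. So $T$ is near $A(w,z)$ and near a geodesic from $\lambda(x_2,w)$ to $\lambda(x_3,w)$. Then $z(T)$ is near $w(T)$, which is near $G(x_2,x_3)$. The criterion now applies to uniform neighborhoods of the sets $G(x,y)$.
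\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every vertex $x$ of $\XX$ fix a section $\hat x$ through $x$. By Lemma \ref{retract}, any two vertices $x,y$ are joined by a geodesic of $\XX$ whose vertices lie in the segments $[\hat x,\hat y]_T$. Choose one such geodesic for each pair. For vertices $x,y,z$, the three chosen geodesics are geodesics in the graph $Y$ defined by $\hat x,\hat y,\hat z$. By Proposition \ref{tripod} they form a uniformly slim triangle. The criterion, applied to the chosen geodesics, shows that $\XX$ is hyperbolic.
\end{proof}

\end{document}
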